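# Optimal Deterministic Worst-Case Transformations for Dynamic Algorithms with Predicted Updates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Srinivas turn offline divide-and-conquer, incremental and decremental algorithms into fully dynamic ones, given predicted update times. Their transformation is randomized, amortized, and limited to oblivious adversaries. We give a deterministic transformation with worst-case update time for all three settings. For linear-work subproblems its overhead is $O(\log T+\eta)$ per update, where $T$ is the number of updates and $\eta$ is the number of pending predictions that the update overtakes. The total is $O(T\log T+\|\mathrm{err}\|_1)$. For subproblems with work exponent $c>1$, the total drops from $\tilde O(T^c+T^{c-1}\|\mathrm{err}\|_1)$ to $O(T^c+\|\mathrm{err}\|_c^c)$. We prove matching lower bounds for black-box reductions in the offline and incremental settings. A second transformation replaces the $\ell_1$ error by a measure that can be smaller by a factor of nearly $T$.

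## 1. The model

We work in the predicted-updates model of Liu and Srinivas [LS]. One update arrives each day. The number $T\ge4$ bounds both the number of days and the number of predictions given at the outset. The machine is a word RAM with $\Omega(\log T)$-bit words and zero-initialized memory. The base algorithm has known cost parameters $\Gamma\ge1$ and $c\ge1$, where $c$ is a constant. (An algorithm with $c<1$ is also one with $c=1$.) Put

$$L=\log_2T\ \text{ if } c=1,\qquad L=T^{c-1}\ \text{ if } c>1.$$

In each of three settings there is a set $Q_t$ of *pending items* after day $t$. Each day adds one item or removes one.

**(O) Offline divide-and-conquer.** An update sequence is a word $w$ of some length $N$. The letter $x$ inserts element $x$ if it is absent and deletes it otherwise, so every word is legal. A query that must be known in advance is also a letter.

The base algorithm consists of two procedures acting on a memory. Take any intervals $[1,N]=W_0\supset W_1\supset\dots\supset W_q=\{t\}$, called *windows*, each a prefix or suffix of the previous one. Run Root on $W_0$ and then Child on $W_1,\dots,W_q$. Each call receives its window and an unordered list of the letters of $w$ in it. The resulting memory must answer queries about the instance after $w_1\cdots w_t$. Root takes time $O(\Gamma N^c)$, and the call on $W_j$ takes time $O(\Gamma|W_{j-1}|^c)$.

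This is the $c$-divide-and-conquer algorithm of [LS], with two conventions made explicit.

- [LS] bound the expected work at a window $W$ of a random tree by $O(\Gamma|W|^c)$. We use the deterministic form of this bound, in terms of the parent's size, which is what their examples satisfy. On average over a uniform split the two agree up to a constant.
- Letters suffice to recover which events are insertions and which are deletions. The memory can count the occurrences of each letter before the window, at cost $O(|W_{j-1}|)$ per call.

The set $Q_0$ consists of the predicted events. The event $e_t$ of day $t$ removes its earliest pending prediction. If it has none, it is a *surprise*.

**(I) Incremental.** The base algorithm inserts an element in worst-case time $\Gamma$, and $c=1$. Each insertion comes with a predicted deletion day and creates a new item, which the deletion removes. Here $Q_0=\emptyset$.

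**(D) Decremental.** The base algorithm is initialized on a predicted universe $X$ and deletes an element in worst-case time $\Gamma$, and $c=1$. The pending items are the absent elements of $X$, each with a predicted insertion day. Each deletion creates a new item. Inserting an element outside $X$ is a surprise.

In (I) and (D), our bounds omit the base algorithm's own initialization. As in [LS], it runs once at the start and once per surprise.

**Errors.** An item $x$ has a predicted removal day $p(x)$ and a real one $r(x)$, both in $\{1,\dots,T\}\cup\{\infty\}$. A surprise counts as an item with $p=\infty$. Following [LS], $\mathrm{err}(x)$ is $|p(x)-r(x)|$ if both are finite, $T$ if exactly one is finite, and $0$ otherwise. Put

$$E_c=\sum_x\mathrm{err}(x)^c .$$

Thus $E_1$ is the $\ell_1$ error and $E_c\le T^{c-1}E_1$. Matching repeated events to predictions in time order, as we do, minimizes $E_c$ up to a constant factor: replace $\infty$ by $2T$ and use convexity.

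Let $\prec$ order the non-surprise items by $p$, with ties broken by order of arrival. The *rank* of an item in $Q_t$ is its position under $\prec$, starting from 1. The local error of day $t$ is

$$\eta_t=\begin{cases}|\{y\in Q_{t-1}:y\prec x\}|&\text{if the pending item }x\text{ is removed},\\ 0&\text{if an item is added},\\ 2T&\text{on a surprise}.\end{cases}$$

## 2. Previous and new results

### The best previous bounds

- **Liu and Srinivas [LS]** obtain expected total time $O(\Gamma(T+E_1)\log^4T\,\log\log(T|\mathcal S|))$ for $c=1$ in all three settings, where $\mathcal S$ is the ground set. For $c>1$ they obtain $\tilde O(\Gamma T^{c-1}(T+E_1))$. They leave open derandomization and adaptive adversaries, per-update bounds, and lower bounds.
- **Peng and Rubinstein [PR]** treat (I) with an exactly known deletion order. They obtain $O(\Gamma\log T)$ amortized time (see also Chan [Ch]) and $O(\Gamma\log^2T)$ worst-case time. They suggest that $O(\Gamma\log T\log\log T)$ should be possible in the worst case.
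- **Van den Brand, Forster, Nazari and Polak [BFNP]** obtain deterministic worst-case time $O(\Gamma(1+\eta_t)\log^2T)$ in (I). [LS] observe that this carries over to (D), but note that it is unclear how to extend it to (O).

The later work we know of concerns particular problems, such as strongly connected components [D+], breadth-first search [KVL] and maximal independent set [KK]. Henzinger, Saha, Seybold and Ye [HSSY] prove conditional lower bounds for problems that are hard under the online matrix-vector conjecture. To our knowledge, none of the general bounds above has been improved.

### What is new

**Theorem 1.** In each of (O), (I) and (D) there is a deterministic reduction that processes day $t$ in worst-case time

$$O\big(\Gamma(L+\eta_t^{\,c})\big).$$

Queries are slowed by a constant factor. Preprocessing takes time $O(T\log T+\Gamma T^c)$, and the total time is $O(\Gamma(TL+E_c))$. In (I), no preprocessing is needed and $T$ need not be known.

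For a deterministic base algorithm, these bounds hold against every adaptive adversary.

| Setting | Best previous bound | Theorem 1 |
|---|---|---|
| (O), $c=1$, total | $\tilde O(\Gamma(T+E_1))$, randomized | $O(\Gamma(T\log T+E_1))$ |
| (O), $c>1$, total | $\tilde O(\Gamma(T^c+T^{c-1}E_1))$, randomized | $O(\Gamma(T^c+E_c))$ |
| (O), worst case | open | $O(\Gamma(L+\eta_t^c))$ |
| (I) and (D), worst case | $O(\Gamma(1+\eta_t)\log^2T)$ | $O(\Gamma(\log T+\eta_t))$ |
| (I), known order, worst case | $O(\Gamma\log^2T)$ | $O(\Gamma\log T)$ |

For $c>1$ the gain is polynomial. If all errors are about $T^{1-1/c}$, we retain the offline time $O(\Gamma T^c)$, whereas [LS] give $\tilde O(\Gamma T^{c+1-1/c})$.

As one application, Christiansen and Rotenberg [CR] maintain triconnectivity under edge insertions with deterministic worst-case update and query time $O(\log^2n)$. With predicted deletions, Theorem 1 makes this fully dynamic, with deterministic worst-case update time $O((\log T+\eta_t)\log^2n)$ and the same query time.

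The next theorem gives a polynomial gain for $c=1$ as well. Let $x_1,\dots,x_m$ be the removed non-surprise items, in order of removal. Let $\pi_j$ be the position of $x_j$ under $\prec$ among all non-surprise items. For $k$ functions $f^1,\dots,f^k:\{1,\dots,m\}\to\mathbb R$, called *fingers*, define the movement and the residual errors

$$M=\sum_{\ell=1}^k\sum_{j<m}|f^\ell(j+1)-f^\ell(j)|,\qquad \rho_j=\min_\ell|\pi_j-f^\ell(j)|.$$

Let

$$\Phi_k=\inf_{f^1,\dots,f^k}\Big\{kL\,(T+M)+k^c\sum_j\rho_j^{\,c}\Big\}.$$

The fingers are chosen in hindsight and are unknown to the algorithm. Let $U$ be the number of surprises.

**Theorem 2.** In each of the three settings, and for each $1\le k\le2T$, there is a deterministic reduction with total time $O(\Gamma(\Phi_k+UT^c))$. A single deterministic reduction achieves $O(\Gamma\log T\cdot(\min_{k\le T}\Phi_k+UT^c))$. Queries are slowed by a constant factor. On every input, $\Phi_1+UT^c=O(TL+E_c)$.

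Taking $f^1(j)=\pi_j$ shows that the $\ell_1$ norm of the displacement $\pi_j-j$ can be replaced by its *total variation*, at the price of a factor $L$. Here are three examples with $c=1$. In each, both $E_1$ and $\sum_t\eta_t$ can be $\Theta(T^2)$, even when $b=k=2$. The previous bounds are then quadratic.

- The predicted order is cut into $b$ blocks, which are permuted or reversed. Then $\Phi_1=O(bT\log T)$.
- Arbitrarily many predicted events never happen, and the others occur in order. Then $\Phi_1=O(T\log T)$.
- The real order interleaves $k$ unknown subsequences, each in predicted order. Then $\Phi_k=O(k^2T\log T)$.

Finally, **Theorem 3** (Section 6) shows that no black-box reduction in (O) or (I) improves on Theorem 1 by more than a constant factor, as a function of either the $\eta_t$ or $E_c$. This holds even with randomization and amortization. It is a statement about reductions, not a lower bound for any particular graph problem.

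### Ideas and credit

A fixed partition of time has deep splits, where a small error forces a large recomputation. [LS] hide these splits by randomizing them. We instead use overlapping windows, each extending well beyond the days it serves. The windows are built in advance and share one memory at constant overhead.

Background rebuilding goes back to Overmars and van Leeuwen [OvL]. Ordering elements by predicted deletion and repairing the small levels is from [PR, BFNP]. Per-cell write records appear in [PR], with logarithmic lookup time. Deng et al. [D+] keep one recursion path for a continually corrected prediction. A similar snapshot schedule is used for a geometric problem in [MEB, §6.3].

Theorem 2 combines flush-when-full paging phases [KMRS] with an analogue of the multi-finger benchmark for search trees [C+]. Lemma 6 extends the known comparison of inversions with $\ell_1$ distance [DG, Ro]. Random deletions are used for an oracle lower bound in [PR].

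## 3. Three tools

### 3.1 Sharing memory

We keep several memories of the base algorithm, arranged in a tree. A child begins as a virtual copy of its parent. If a memory is changed, its descendants are discarded and are not read again. Each memory occupies its own *slot* in $\{0,\dots,J-1\}$, where $J=O(\log T)$. A child's slot number is smaller than its parent's.

**Lemma 4.** Creating a child in an empty slot, reading a cell and writing a cell each take worst-case time $O(1)$. A discarded memory's slot can be cleared in time linear in the number of writes made to it. Clearing can be interleaved with other work.

*Proof.* For each address $z$, keep $J$ value cells and a $J$-bit mask of the slots that have written to $z$. For each slot, keep a list of the addresses it has written. Each memory also has a *path mask*, equal to its parent's path mask with its own bit added. A mask occupies $O(1)$ words.

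A write stores the value in the slot's cell for $z$ and sets the slot's bit. If the bit was previously zero, it also lists $z$.

A read intersects the mask of $z$ with the path mask. The lowest set bit identifies the nearest memory on the path that wrote to $z$, and it can be found in constant time [FW]. If no bit is set, the value is zero.

Clearing walks through the slot's list and resets its bits. That slot lies on the path of no memory in use, so reads are unaffected. ∎

This multiplies space by $O(\log T)$. Queries run in a temporary child, which is then cleared.

### 3.2 Views

A *view* is a pair $(a,K)$ consisting of a day $a$ and a set $K\subseteq Q_a$ of *frozen* items. We store only $a$ and the *free list* $Q_a\setminus K$.

The *root view* is $(0,\emptyset)$. Its memory is produced in (O) by Root on the letters of $Q_0$. In (I) it is the empty structure, and in (D) it is the structure initialized on $X$.

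On a surprise on day $t$, we regard the new item as having belonged to $Q_0,\dots,Q_{t-1}$, and in (D) we add its element to $X$. We then recompute the root memory and rebuild all other memories in use. This convention concerns only views and does not change the error measures. We always have $|Q_0|\le2T$.

A view $(a',K')$ *refines* $(a,K)$ if $a\le a'$ and $K\subseteq K'$. The *gap* and the *candidate set* of this refinement are

$$g=1+|Q_a\setminus K|+(a'-a),\qquad C=Q_{a'}\setminus K.$$

The set $C$ is the disjoint union of $K'\setminus K$ and the new free list.

We keep a log of the updates and stamp each item with its removal day. To list $C$, scan the old free list and the items added on days $a+1,\dots,a'$, and drop those removed by day $a'$. This takes time $O(g)$ and shows that $|C|\le g$. Updates after day $a'$ do not affect the result, so the scan may be spread over later days.

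**Lemma 5.** There is a procedure Refine that, given the memory of $(a,K)$ and the above partition of $C$, produces a memory for $(a',K')$ in time $O(\Gamma g^c)$. Applied along any chain of refinements from the root view to $(t,Q_t)$, it yields a memory that answers the queries of day $t$.

*Proof.* In (I), insert the items of $K'\setminus K$. The whole chain inserts exactly $Q_t$. In (D), delete these items instead, which is the anti-element idea of [LS]. The chain then deletes exactly the absent elements.

In (O), put $N=|Q_0|$ and associate with $(a,K)$ the window $[\max(a,1),\,N-|K|]$. Refine makes two calls to Child:

1. on $[\max(a',1),\,N-|K|]$, with the letters of $e_{a'}$ and $C$;
2. on $[\max(a',1),\,N-|K'|]$, with the letters of $e_{a'}$ and $Q_{a'}\setminus K'$.

We omit $e_{a'}$ if $a'=0$, and skip a call that does not change the window. The first call passes to a suffix and the second to a prefix. All these windows have at most $g$ positions, which gives the time bound.

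For correctness, consider any chain $(0,\emptyset)=(a_0,K_0),\dots,(a_q,K_q)$. Form a word by concatenating

$$e_1,\dots,e_{a_q},\quad Q_{a_q}\setminus K_q,\quad K_q\setminus K_{q-1},\quad\dots,\quad K_1\setminus K_0,$$

with each set in arbitrary order. This lists every item of $Q_0$ once. For each $j$, the items after position $a_j$ are exactly $Q_{a_j}$, and the last $|K_j|$ items are exactly $K_j$. Hence every call along the chain receives precisely the letters of this one word in its window, so the calls form a legal run of the base algorithm.

If the last view is $(t,Q_t)$, the last window is $\{t\}$. The word begins with the true history $e_1,\dots,e_t$, so the answers are correct. ∎

### 3.3 Local and global errors

**Lemma 6.** $\sum_t\eta_t^c=O(E_c)$ and $\sum_{j\le m}|\pi_j-j|^c=O(E_c)$.

*Proof.* Extend $x_1,\dots,x_m$ by the never-removed items in $\prec$ order, and extend $\pi$ accordingly. The list has at most $2T$ items. An *inversion* is a pair $j<l$ with $\pi_l<\pi_j$. We claim that every inversion satisfies

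$$l-j\le2\max\{\mathrm{err}(x_j),\mathrm{err}(x_l)\}.\tag{1}$$

In an inversion, $x_j$ is a removed item and $p(x_l)\le p(x_j)$. If $p(x_j)$ and $r(x_l)$ are both finite, then

$$l-j\le r(x_l)-r(x_j)\le\mathrm{err}(x_l)+\mathrm{err}(x_j).$$

If $p(x_j)=\infty$, then $\mathrm{err}(x_j)=T$. If $p(x_j)<\infty$ and $r(x_l)=\infty$, then $\mathrm{err}(x_l)=T$. In these last two cases (1) follows from $l-j\le2T$.

Give each inversion the weight $(l-j)^{c-1}$, and charge it to a member with the larger error. By (1), an item with error $\varepsilon$ receives at most $4\varepsilon$ charges, each at most $(2\varepsilon)^{c-1}$. So the total weight is at most $2^{c+1}E_c$.

Let $u_j$ and $v_j$ count the inversions in which $j$ is the smaller and the larger index, respectively. The $u_j$ inversions have distinct index differences. Their weight is therefore at least $\sum_{s=1}^{u_j}s^{c-1}\ge u_j^c/c$. The same holds for $v_j$. Thus $\sum_j(u_j^c+v_j^c)=O(E_c)$.

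Finally, $\pi_j-j=u_j-v_j$, and $\eta_t\le u_j$ if $x_j$ is removed on day $t$. A surprise has error $T$ and $\eta_t=2T$. ∎

## 4. Proof of Theorem 1

### The schedule

Let $h=\lceil\log_2T\rceil$. For $0\le i\le h$ and $j\ge0$ there is a *node* $(i,j)$ of level $i$. It is *born* on day $(j-2)2^i$ and is *live* on the days $t\ge0$ with

$$(j-2)2^i\le t<(j+1)2^i.$$

Its parent is $(i+1,\lfloor j/2\rfloor)$ if $i<h$, and the root if $i=h$. We use two facts.

- **(F1)** Each level has three live nodes, with consecutive values of $j$. The node $(0,t)$ is live on day $t$.
- **(F2)** For $i<h$, the parent of $(i,j)$ is born at least $2^{i+1}$ days before $(i,j)$, and is live whenever $(i,j)$ is.

For (F2), put $j'=\lfloor j/2\rfloor$. Then $(j'-2)2^{i+1}\le(j-4)2^i$ and $(j'+1)2^{i+1}\ge(j+1)2^i$.

Node $(i,j)$ uses slot $2+4i+(j\bmod4)$. The root uses slot $4h+6$, the day's answer memory uses slot 1, and queries use slot 0.

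To *set* a level-$i$ node on day $a$ is to assign it the view $(a,K)$, where $K$ consists of the items of rank greater than $6\cdot2^i$ in $Q_a$. Setting only records the day $a$.

To *build* the node is to list the candidate set $C$ relative to its parent, take the first $\min(|C|,6\cdot2^i)$ items of $C$ under $\prec$ as the free list, and run Refine. The selection takes deterministic linear time [B+].

### The algorithm

Keep $Q_t$ in a balanced search tree with subtree sizes. On day 0, compute the root memory, and then set and build all live nodes from the top level down. (In (O) with $Q_0=\emptyset$, skip this, since day 1 is a surprise.)

On day $t\ge1$, do the following.

1. Compute $\eta_t$, and update the search tree and the log. Clear the previous answer memory. On a surprise, clear and recompute the root memory.
2. At each level $i$ with $2^i\mid t$, one node has just ceased to be live and one is born. Start a background job to clear the slot of the first. Set the second, and start a background job to build it.
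3. **Repair.** Go through the levels $i$ with $2^i\le\eta_t$ in decreasing order. For each live node there, abort its building job if it has one, clear its slot, set it anew, and build it immediately.
4. Advance each unfinished level-$i$ job by $\lceil\beta\Gamma2^{i(c-1)}\rceil$ steps, where $\beta$ is a sufficiently large constant.
5. In a child of the memory of $(0,t)$, run Refine to the view $(t,Q_t)$. This is the answer memory.

### The invariant

**Lemma 7.** On day $t=0$, and after step 3 of each day $t\ge1$, every live node $v$ of level $i$ with view $(a,K)$ satisfies the following.

- **(a)** $K\subseteq Q_t$, and each item of $K$ has rank greater than $6\cdot2^i-(t-a)$ in $Q_t$. Since $t-a<3\cdot2^i$, this rank exceeds $3\cdot2^i$.
- **(b)** The view of $v$ refines the view of its parent.

*Proof.* We use induction on $t$. Part (a) is immediate if $v$ is set on day $t$. This covers day 0. It also covers surprises, because $2^h<2T$.

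Otherwise $v$ was live with the same view on day $t-1$, and $2^i>\eta_t$. An item removed on day $t$ has rank $\eta_t+1\le2^i$ in $Q_{t-1}$, so by induction it is not in $K$. One update lowers any other item's rank by at most one. This proves (a).

Part (b) is trivial at level $h$, so let $i<h$. Suppose $v$ is set on day $t$. By (a), the frozen items of its parent have rank greater than $3\cdot2^{i+1}=6\cdot2^i$ in $Q_t$, so they belong to $K$. The parent's day is at most $t$, so (b) holds.

Suppose instead that $v$ is not set on day $t$. Its parent is not born that day, by (F2). Nor is the parent repaired, since then $v$ would be repaired too. Both views are unchanged, so (b) follows by induction. ∎

By (b), the first $6\cdot2^i$ items of $Q_a$ lie in $C$. Building therefore computes the intended view.

### Jobs finish on time

For $i<h$, the gap between a level-$i$ node and its parent is at most $1+6\cdot2^{i+1}+3\cdot2^{i+1}$. For $i=h$ it is at most $1+3T$. In both cases it is $O(2^i)$. By Lemmas 4 and 5, building or clearing the node takes time $O(\Gamma2^{ic})$. For large enough $\beta$, each level-$i$ job finishes within $2^i$ days, counting the day it starts. This has four consequences.

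- By (F2), a parent is completely built before its child is born. If the parent is later repaired, its live descendants are rebuilt after it on the same day.
- The slot of $(i,j)$ is clear before day $(j+2)2^i$, when its next user $(i,j+4)$ is born.
- Each level has at most two unfinished jobs.
- In step 5, the node $(0,t)$ and all its ancestors are live and completely built.

The hypotheses of Lemma 4 therefore hold. By Lemma 7, the views from the root down to $(0,t)$, followed by $(t,Q_t)$, form a chain of refinements. By Lemma 5, the answer memory is correct.

### Running time

Steps 1 and 2 take time $O(\Gamma+\log T)$. A surprise adds the root computation, which in (O) takes time $O(\Gamma T^c)=O(\Gamma\eta_t^c)$. Steps 3 and 4 take time

$$\sum_{i:\,2^i\le\eta_t}O(\Gamma2^{ic})=O(\Gamma\eta_t^c)\qquad\text{and}\qquad\sum_{i=0}^hO(\Gamma2^{i(c-1)})=O(\Gamma L),$$

respectively. Step 5 has gap $O(1)$ and takes time $O(\Gamma)$. Day 0 takes time $O(T\log T+\Gamma T^c)$. Summing over all days and applying Lemma 6 gives the total bound.

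In (I), every initial node has view $(0,\emptyset)$, an empty free list and no writes, so it needs no work. Level $i$ is not modified before day $2^i$, since $\eta_t<t$. If $T$ is unknown, take $h$ to be the word length, and on day $t$ visit only the levels with $2^i\le t$. Masks still occupy $O(1)$ words. This completes the proof. ∎

**Remarks.** The other features of [LS] are retained.

1. *Randomized base algorithms.* The views depend only on the input, and each answer memory comes from one legal run of the base algorithm. Its guarantees against oblivious inputs therefore carry over. If its time bounds hold only in expectation, finish each job at its deadline. The total bound then holds in expectation.
2. *Predictions in doubling batches.* When a batch arrives, double $T$ and add its items to $Q_0$ as for a surprise. Clear all slots and redo the preprocessing, setting the nodes on the current day. These extra costs form a geometric series.
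3. *Backstop.* Run any fully dynamic algorithm in step-by-step alternation with ours, and answer from whichever is up to date first, as in [LS]. The total time is within a constant factor of the better of the two. This combined guarantee is amortized.

## 5. Proof of Theorem 2

Fix $k\le2T$. Let $h\ge0$ be the least integer with $k2^h\ge T$, so that $k2^h\le2T$.

### The algorithm

Each level $i\in\{0,\dots,h\}$ divides the days into *phases* and keeps a set $H_i$ of *hot* items. On day $t$ it does the following.

1. If $t=1$, or the current phase already contains $k2^i$ days or $4k$ misses, start a new phase and empty $H_i$.
2. If an item is added, put it in $H_i$.
3. If a non-surprise item $x\notin H_i$ is removed, count a *miss*. Add to $H_i$ the $2^i$ pending items nearest to $x$ on each side under $\prec$, or all those on a side that has fewer.

Level $i$ is *touched* if it starts a phase or has a miss. The set $Q_t\setminus H_i$ changes only when level $i$ is touched. At all times,

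$$|H_i|\le4k\cdot2\cdot2^i+k2^i=9k2^i.$$

We keep one memory per level, arranged in a chain below the root. Level $i$ has the frozen set

$$K_i=\bigcup_{i'\ge i}(Q_t\setminus H_{i'}).$$

Thus $K_h\subseteq\dots\subseteq K_0\subseteq Q_t$. If some level is touched, let $i^*$ be the highest one. The sets $K_i$ with $i>i^*$ are unchanged, and those levels keep their views.

For $i=i^*,\dots,0$, clear level $i$ and refine from level $i+1$ (or from the root) to the view $(t,K_i)$. The new free list is $C\cap H_i$. On a surprise, recompute the root and do this for all levels.

Every day ends by refining level 0 to $(t,Q_t)$ in a temporary child. Lemma 5 gives correctness.

### The cost of a touch

The view of each level was set during its current phase, and had at most $9k2^i$ free items at level $i$. So the refinement into level $i<h$ has gap $O(k2^i)$. The refinement from the root has gap $O(T)=O(k2^h)$. By a geometric sum, we can charge $O(\Gamma(k2^i)^c)$ to each touch of level $i$.

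This charge also covers emptying and enlarging the hot set. For this we keep a list and membership bits for each $H_i$, and thread the search tree of $Q_t$ with a sorted linked list.

The remaining work is $O(\log T+\Gamma k^c)$ per day, $O(\Gamma T^c)$ per surprise, and $O(T\log T+\Gamma T^c)$ at the outset. Since $k^{c-1}=O(L)$, it sums to $O(\Gamma(kLT+UT^c))$.

### The number of touches

Fix any $k$ fingers, with movement $M$ and residuals $\rho_j$. Let $n_i=|\{j:\rho_j>2^i/4\}|$.

Suppose $x_j$ and $x_l$, with $j<l$, are misses in the same phase of level $i$. The item $x_l$ was not added during the phase, or it would be hot. So it was pending when $x_j$ was removed, and it was not among the $2^i$ nearest items on its side. Hence

$$|\pi_j-\pi_l|>2^i.\tag{2}$$

Every phase is of at least one of three kinds.

- *It is the last phase, or it lasts $k2^i$ days.* There are at most $1+T/(k2^i)\le3T/(k2^i)$ such phases.
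- *It has at least $2k$ misses with $\rho_j>2^i/4$.* There are at most $n_i/(2k)$ such phases.
- *It has at least $2k$ misses with $\rho_j\le2^i/4$.* Assign each of these misses to a nearest finger. By (2), a finger moves at least $2^i/2$ between consecutive misses assigned to it. The $k$ fingers therefore move at least $(2k-k)2^i/2$ in total during the phase. There are at most $2M/(k2^i)$ such phases.

Each phase has at most $4k+1$ touches. So level $i$ has $O((T+M)/2^i+n_i)$ touches. Their total cost is $O(\Gamma)$ times

$$k(T+M)\sum_{i=0}^h(k2^i)^{c-1}+k^c\sum_j\ \sum_{i:\,2^i<4\rho_j}2^{ic}=O\Big(kL(T+M)+k^c\sum_j\rho_j^c\Big).$$

Taking the infimum over the fingers proves the bound for fixed $k$.

For the single reduction, run the algorithms for all powers of two $k\le2T$ in step-by-step alternation, each with its own queue of updates. On each day, stop as soon as one is up to date, and answer from it. The total time is $O(\log T)$ times that of the best one. Adding stationary fingers shows that $\Phi_{k'}\le2^c\Phi_k$ for $k\le k'\le2k$, so powers of two suffice.

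Finally, the single finger $f^1(j)=j$ has $M\le T$ and $\rho_j=|\pi_j-j|$. Lemma 6 and the inequality $UT^c\le E_c$ give $\Phi_1+UT^c=O(TL+E_c)$. ∎

## 6. Matching lower bounds

A *black-box reduction* may compute, use random bits, and copy and store memories, all for free. It obtains new memories only by calling the base algorithm. On each day $t$ it must hold a memory whose correctness follows from the base algorithm's specification.

- In (O), this is the result of a legal chain of calls ending at $\{t\}$, for some word beginning with $e_1,\dots,e_t$. Root on $N$ letters costs $N^c$. A Child call from a window $W$ costs $|W|^c$.
- In (I), this is a memory into which exactly the present elements have been inserted. An insertion costs 1.

Costs are in units of $\Gamma$ and include preprocessing. We identify a memory with its copies. Our reductions, and those of [LS, PR, BFNP], use the base algorithm in this way.

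**Theorem 3.**

- **(a)** In (O), take any integers $0\le d_t\le\min(t-1,T-t)$ for $1\le t\le T$. There is a distribution on inputs with $\eta_t\le d_t$ for all $t$, on which every black-box reduction has expected cost $\Omega(TL+\sum_td_t^c)$.
- **(b)** In (I), let $T=3n$ and take any integers $0\le d_j\le n-j$ for $1\le j\le n$. There is a distribution on inputs with $n$ deletions, the $j$th having local error at most $d_j$, on which every black-box reduction has expected cost $\Omega(T\log T+\sum_jd_j)$.
- **(c)** In both settings, for every $0\le E\le T^{c+1}$, there is a distribution on inputs with $E_c\le E$ that forces expected cost $\Omega(TL+E)$.

*Proof of (a).* Predict $T$ distinct insertions, on days $1,\dots,T$. Draw $e_t$ uniformly from the first $d_t+1$ pending items. We prove the two terms of the bound separately.

*The error term.* For a memory $\mu$, let $B(\mu)$ be the multiset of letters at positions up to the right end of its window. It is determined by the calls that created $\mu$.

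Fix $t$ with $d_t\ge1$. In the chain used on day $t-1$, let $\mu_t$ be the first memory whose window has at most $d_t/2$ positions after $t-1$. It exists because the chain ends at $\{t-1\}$. If $\mu_t$ is the root of the chain, it cost at least $(t-1)^c\ge d_t^c$. Otherwise its parent's window has more than $d_t/2$ positions. In both cases it cost at least $(d_t/2)^c$.

The memory $\mu_t$ is determined before $e_t$ is drawn. The multiset $B(\mu_t)$ contains $e_1,\dots,e_{t-1}$ and at most $d_t/2$ further letters. So $e_t\notin B(\mu_t)$ with probability at least $1/2$. In that event, charge the cost of $\mu_t$ to day $t$. A memory $\mu$ can be charged only on the first day whose letter is missing from $B(\mu)$, so it is charged at most once. The expected cost is therefore at least $\frac12\sum_t(d_t/2)^c$.

*The term $TL$.* The root used on day $T$ costs at least $T^c$. This settles the case $c>1$.

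Let $c=1$, and let $s\le T/2$ be a power of two. On each day $t>T/2$, the chain contains a memory whose window has at most $s$ positions and whose parent's window has more than $s$. Such a memory serves at most $s$ days, so there are at least $T/(2s)$ of them. Charge $s$ to each, for a total of at least $T/2$.

Over all $s$, a memory with parent window $W$ is charged only for powers of two below $|W|$. These sum to less than $2|W|$. The cost is thus at least $\frac T4\lfloor\log_2T\rfloor$.

*Proof of (b).* Insert $n$ *original* elements, the $j$th predicted to be deleted on day $n+2j-1$. Then perform $n$ rounds. Round $j$ deletes a uniformly random one of the first $d_j+1$ remaining originals. It then inserts a fresh element, predicted never to be deleted. Let $S_j$ be the set present after $j$ rounds. Then $|S_j|=n$ and $|S_j\cap S_l|=n-|j-l|$.

For each $0\le s<n$, the chain of insertions producing $S_j$ contains a memory holding an $(n-s)$-element subset of $S_j$. Such a subset lies in at most $s+1$ of the sets $S_0,\dots,S_n$. The number of insertions is therefore at least

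$$\sum_{s=0}^{n-1}\frac{n+1}{s+1}=\Omega(T\log T).$$

Next consider the chain producing $S_{j-1}$. The $d_j+1$ candidates for deletion were inserted at distinct steps of this chain. So the expected number of its memories that contain the deleted element is at least $(d_j+2)/2$. Each such memory holds a subset of $S_{j-1}$ but of no later $S_l$, so it is counted in only one round. The expected cost is at least $\frac12\sum_jd_j$.

*Proof of (c).* Put $d=\lfloor\frac16(E/T)^{1/c}\rfloor$, so that $d\le T/6$. If $d<2$, then $E=O(T)$, and we apply (a) or (b) with all parameters zero.

Otherwise, cut the days in (a), or the rounds in (b), into blocks of length $d$. Set the parameters to zero in the first block and in any incomplete last block. Elsewhere, let each parameter be the number of later indices in its block. These parameters are admissible, and items are permuted only within blocks. Every error is then below $2d$, so $E_c\le T(2d)^c\le E$. The $c$th powers of the parameters sum to $\Omega(Td^c)=\Omega(E)$. ∎

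In particular, Theorem 1 and Theorem 3(b) with all $d_j=0$ show that the optimal worst-case black-box overhead in the known-deletion-order model of [PR] is $\Theta(\log T)$.
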